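\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\frM}{\mathfrak M}
\newcommand{\B}{\mathcal B}
\newcommand{\gnm}{G_{n,m}}
\newcommand{\gnl}{G_{n,\ell}}
\newcommand{\vnm}{V_{n,m}}
\newcommand{\vnk}{V_{n,k}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Sharp estimates for the Funk transform]
{Sharp Estimates for the Funk Transform on Stiefel and Grassmann Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
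Rubin proved that the higher-rank Funk transform of an integrable function
vanishes if and only if the right $O(m)$-average of the function vanishes.
We replace both implications by sharp inequalities. First, we find the exact
order of stability of the inversion problem in $L^1$, in the whole range of
injectivity. There are three regimes, two of which do not occur on the sphere.
Second, we find the $L^p$-$L^q$ norm for all exponents, and all extremal
functions at the critical pair. This yields the conjectured norm of the Radon
transform between affine Grassmannians.
\end{abstract}

\maketitle

\centerline{CONTENTS}

1. Introduction.

2. Preliminaries.

3. Stability of inversion.

4. Subcritical estimates via entropy.

5. The sharp inequality. Extremal functions.

6. Appendix.

\section{Introduction}

\subsection{History and motivation}
Let $\vnm$ be the Stiefel manifold of orthonormal $m$-frames in $\bbr^n$.
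For $k+m\le n$ and $f\in L^1(\vnm)$, put
\[
(F_{m,k}f)(u)=\int_{\{v:\,u'v=0\}}f(v)\,d_uv,\qquad
\tilde f(v)=\int_{O(m)}f(v\gamma)\,d\gamma ,
\]
where $u\in\vnk$ and all measures are invariant probability measures.
We regard $\tilde f$ as a function on the Grassmannian $\gnm$.

{\bf 1.} Our starting point is Rubin's theorem \cite[Theorem 1.1]{R2}:
if $1\le m\le k\le n-m$ and $f\in L^1(\vnm)$, then
\be\label{ker}
F_{m,k}f=0\ \text{ a.e.}\quad\Longleftrightarrow\quad \tilde f=0\ \text{ a.e.}
\ee
It comes from a formula that recovers the pairing of $\tilde f$ with a test
function by analytic continuation of cosine transforms. Other inversion
formulas are due to Gelfand, Graev, and Ro\c su \cite{GGR}, Grinberg
\cite{Gri}, Kakehi \cite{Ka}, and Grinberg and Rubin \cite{GR}. Later work
supplied pointwise versions for smooth functions \cite{OP,R3}, new
differential operators \cite{AGS,R5,SZ}, and uniqueness from partial data
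\cite{Fa}.

{\bf 2.} The implication $\Rightarrow$ in (\ref{ker}) raises the question of
how small $\tilde f$ must be when $F_{m,k}f$ is small. On the sphere such
questions are classical; see Strichartz \cite{St}. In general, put
$d=n-k-m$. For even $d$, the local inversion formulas show that at most $md$
derivatives are lost. For odd $d$ the formulas are non-local. The one in
\cite[Section 7]{R2} combines a Riesz potential with a differential operator
of order $m(d+1)$. We have not found the exact loss for $m>1$ in the
literature.

{\bf 3.} A quantitative form of the implication $\Leftarrow$ is an inequality
$\|F_{m,k}f\|_q\le C\|\tilde f\|_p$. For $m=1$ this subject goes back to
Busemann \cite{Bu}. In that case boundedness in the full range is due to
Christ \cite{Ch1}, and the best constant and the extremal functions were
found in \cite{BL,Ch2,Dro,Fl}. For $m>1$, Drury \cite{Dru} gave the estimate
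with an unspecified constant. The value of the constant and the form of the
extremal functions are the subject of Rubin's conjecture
\cite[Conjecture 2.4]{R4}, stated there for affine Grassmannians.

\subsection{Plan of the paper and main results}
Section 2 fixes notation and lists the facts that we borrow. Section 3 deals
with stability. Fix an integer $J>m(n-k)$. For $0<\e\le1$, let $\B_\e$ be the
set of smooth functions $\vp$ on $\gnm$ such that
\be\label{test}
\|\vp\|_{C^j}\le \e^{-j},\qquad j=0,1,\dots,J,
\ee
and put
\[
\|f\|_{[\e]}=\sup_{\vp\in\B_\e}|(f,\vp)|,\qquad
(f,\vp)=\int_{\gnm}f\vp\,d_*\xi .
\]
This is the $L^1$ norm of $f$ seen at resolution $\e$. It increases to
$\|f\|_1$ as $\e\to0$.

\begin{theorem}\label{A}
Let $1\le m\le k\le n-m$ and $d=n-k-m$. Let $\varkappa(\e)$ be the least
constant such that
\[
\|\tilde f\|_{[\e]}\le\varkappa(\e)\,\|F_{m,k}f\|_1
\qquad\text{for all } f\in L^1(\vnm).
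\]
Then $C^{-1}\omega(\e)\le\varkappa(\e)\le C\omega(\e)$ for $0<\e\le1$, where
$C$ is independent of $\e$ and
\be\label{om}
\omega(\e)=\begin{cases}
\e^{-md} & \text{if $d$ is even or $d\ge m$},\\
\e^{-md}\log(2/\e) & \text{if $d$ is odd and $d=m-1$},\\
\e^{-(m-1)(d+1)} & \text{if $d$ is odd and $d<m-1$}.
\end{cases}
\ee
\end{theorem}

Thus the exponent $md$, which the sphere and the local formulas suggest, is
not always the right one. For $m=k=3$ and $n=7$, four derivatives are lost
rather than three.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{A},
\[
\|\tilde f\|_1\le C\omega(\e)\,\|F_{m,k}f\|_1+
\sup_{\gamma\in SO(n),\ \|\gamma-I_n\|\le\e}\|\tilde f\circ\gamma-\tilde f\|_1 .
\]
\end{corollary}

The last term tends to $0$ with $\e$, so this contains the implication
$\Rightarrow$ in (\ref{ker}). Sections 4 and 5 treat the opposite direction,
where the restriction $m\le k$ is not needed.

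\begin{theorem}\label{Bthm}
Let $m,k\ge1$ and $k+m<n$.

\noindent{\rm(i)} If $f\in L^{n/(n-k)}(\vnm)$, then
\be\label{sharp}
\|F_{m,k}f\|_{n/m}\le\|\tilde f\|_{n/(n-k)} .
\ee
Equality holds if and only if $\tilde f(v)=c\,\det(v'Av)^{-(n-k)/2}$ a.e.,
where $c\in\mathbb C$ and $A$ is a positive definite $n\times n$ matrix.

\noindent{\rm(ii)} Let $1\le p,q\le\infty$. The operator
$F_{m,k}:L^p(\vnm)\to L^q(\vnk)$ is bounded if and only if
\be\label{range}
\frac{n-k}{q}\ge\frac mp\qquad\text{and}\qquad\frac{n-m}{p'}\ge\frac k{q'} .
\ee
In this case its norm equals $1$.
\end{theorem}

This proves the value of the norm conjectured in \cite{R4}. The conjectured
extremal functions need an additional Jacobian factor; see Remark \ref{aff}.

The proof of Theorem \ref{Bthm} uses no rearrangements and is independent of
\cite{Dru} and of the case $m=1$. The idea of summing the second variation
over coordinate functions, after fixing the center of mass, is borrowed from
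Frank and Lieb \cite{FL}, who used it for Hardy--Littlewood--Sobolev
inequalities. Its combination with subcritical approximation follows Hang and
Wang \cite{HW}. To make this scheme work for $F_{m,k}$, we prove an entropy
inequality for flags (Lemma \ref{sub}) and a differential identity for
matrix-valued Radon transforms (Lemma \ref{cod}). Two auxiliary lemmas are
placed in the Appendix. We do not treat the analogue of Theorem \ref{A} in
$L^p$ with $p>1$.

\section{Preliminaries}

\subsection{Notation and conventions}
Throughout,
\[
\ell=n-k,\qquad d=\ell-m .
\]
If $d=0$, Theorem \ref{A} is trivial, so we assume $d\ge1$. The letter $C$
denotes positive constants, $c$ denotes nonzero constants, and $a\asymp b$
means $C^{-1}b\le a\le Cb$.

Let $\frM_{n,m}$ be the space of real $n\times m$ matrices with the
Hilbert--Schmidt norm $\|\cdot\|$. For $x\in\frM_{n,m}$ we write $x'$ for the
transpose, $\{x\}$ for the column space, and $|x|_m=\det(x'x)^{1/2}$.
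The orthogonal projection onto a subspace $\xi$ is $P_\xi$, and $G_m(\eta)$
is the Grassmannian of $m$-dimensional subspaces of $\eta$. Invariant
probability measures are denoted by $d_*$.

In polar coordinates $x=vr^{1/2}$, with $v\in\vnm$ and $r$ positive definite,
\be\label{polar}
dx=c\,(\det r)^{(n-m-1)/2}\,dr\,d_*v ;
\ee
see \cite[Lemma 2.1]{R2}. Applying (\ref{polar}) in $\frM_{n,\ell}$ and in
$\frM_{\ell,\ell}$ gives the Blaschke--Petkantschin formula
\be\label{BP}
\int_{\frM_{n,\ell}}\Phi(z)\,dz
=c\int_{\gnl}d_*\eta\int_{\eta^\ell}\Phi(z)\,|z|_\ell^{k}\,d_\eta z ,
\ee
where $d_\eta z$ is the Lebesgue measure on $\eta^\ell$.

\subsection{The Radon transform and linear maps}
For $f$ on $\gnm$, let $(Rf)(\eta)$, $\eta\in\gnl$, be the mean value of $f$
over $G_m(\eta)$. The operator $R$ commutes with rotations, preserves
integrals, and is a contraction in each $L^p$. Moreover,
$(F_{m,k}f)(u)=(R\tilde f)(\{u\}^\perp)$; see \cite[Section 3]{R2}.
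It therefore suffices to prove our theorems for $R$. From now on, $f$ is a
function on a Grassmannian.

For a linear map $g:\bbr^n\to\bbr^{s}$ and $\zeta=\{v\}$, $v\in V_{n,j}$, put
$|g|_\zeta=|gv|_j$. If $g$ has rank at least $\ell$ and $f$ is a function on
$G_{s,m}$, we define, for almost all $\xi\in\gnm$,
\[
f_g(\xi)=|g|_\xi^{-\ell}f(g\xi).
\]
The following covariance property is well known; cf. \cite{GGR}.

\begin{lemma}\label{cov}
If $g$ is injective on $\eta\in\gnl$, then
\be\label{cov1}
(Rf_g)(\eta)=|g|_\eta^{-m}(Rf)(g\eta)
\ee
whenever either side exists. If $g\in SL(n,\bbr)$, then
\be\label{cov2}
\int_{G_{n,j}}h(g\zeta)\,|g|_\zeta^{-n}\,d_*\zeta=\int_{G_{n,j}}h\,d_*\zeta .
\ee
In particular, $\|f_g\|_{n/\ell}=\|f\|_{n/\ell}$ and
$\|Rf_g\|_{n/m}=\|Rf\|_{n/m}$ for such $g$.
\end{lemma}

\begin{proof}
The tangent space to $G_m(\eta)$ at $\xi$ is
$\operatorname{Hom}(\xi,\eta/\xi)$. The map $g$ multiplies volumes by
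$|g|_\xi$ on $\xi$ and by $|g|_\eta/|g|_\xi$ on $\eta/\xi$. Hence
$g:G_m(\eta)\to G_m(g\eta)$ has the Jacobian
\[
(|g|_\eta/|g|_\xi)^m\,|g|_\xi^{m-\ell}=|g|_\eta^m\,|g|_\xi^{-\ell}.
\]
This gives (\ref{cov1}). The same computation with $\bbr^n$ in place of
$\eta$ gives (\ref{cov2}).
\end{proof}

If $\pi:\bbr^n\to\bbr^s$ is the coordinate projection and $j\le s\le n$, then
by \cite[Corollary 8.5]{R2},
\be\label{fin}
\int_{G_{n,j}}|\pi|_\zeta^{\lambda}\,d_*\zeta<\infty
\qquad\text{for }\lambda>j-s-1 .
\ee

\subsection{Riesz distributions and the inversion formula}
Let
\[
\Gamma_m(\alpha)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(\alpha-j/2),\qquad
Z^{(m)}_\alpha(z)=\frac{|\det z|^{\alpha-m}}{\Gamma_m(\alpha/2)},
\]
where $z\in\frM_{m,m}$ and $\operatorname{Re}\alpha>m-1$. This family extends
to an entire family of tempered distributions, and
\be\label{four}
\widehat{Z^{(m)}_{-s}}(y)=c_s\,|\det y|^{s},\qquad c_s>0,\quad s\ge0 ;
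\ee
see \cite[Lemma 4.2, Theorem 5.2]{R1} or \cite[Theorem 2.7]{R2}.
In particular,
\be\label{even}
Z^{(m)}_{-s}=c\,\det(\partial_z)^{s}\,\delta(z),\qquad s=0,2,4,\dots,
\ee
where $\partial_z=(\partial/\partial z_{ij})$.

We need Rubin's inversion formula only for $k=m$, that is, $n=2m+d$.
For $\vp\in C^\infty(\gnm)$, put
\[
(M^\alpha\vp)(u)=\int_{\vnm}\vp(\{v\})\,|\det(u'v)|^{\alpha-m}\,d_*v .
\]
By \cite[Theorem 6.4]{R2} and the symmetry of $M^\alpha$, every
$f\in L^1(\gnm)$ satisfies
\be\label{inv}
(f,\vp)=c\ \underset{\alpha=-d}{a.c.}\
\frac{(F_{m,m}f,\,M^\alpha\vp)}{\Gamma_m(\alpha/2)} ,
\ee
where $a.c.$ stands for analytic continuation.

\section{Stability of Inversion}

\subsection{The Riesz distribution at a given scale}
Let $Z=Z^{(m)}_{-d}$. Denote by $N(\e)$ the supremum of
$|\langle Z,\psi\rangle|$ over all smooth $\psi$ on $\frM_{m,m}$ which are
supported in $\{\|z\|<2\}$ and satisfy (\ref{test}).

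\begin{lemma}\label{model}
We have $N(\e)\asymp\omega(\e)$ for $0<\e\le1$.
\end{lemma}

\begin{proof}
By (\ref{four}), $Z$ is nonzero and homogeneous:
\be\label{hom}
\langle Z,\psi(\cdot/r)\rangle=r^{-md}\langle Z,\psi\rangle,\qquad r>0 .
\ee
Taking $r=\e$ and a fixed $\psi$ with $\langle Z,\psi\rangle\ne0$, we get
$N(\e)\ge C^{-1}\e^{-md}$. For even $d$ the reverse bound follows from
(\ref{even}).

Let $d$ be odd, and put $\sigma=(m-1)(d+1)\le J$. We first describe $Z$ away
from the origin. For $m\ge2$, write
\[
z=\begin{bmatrix}a&b_1\\ b_2&z_1\end{bmatrix},\qquad
w=z_1-b_2a^{-1}b_1\in\frM_{m-1,m-1} .
\]
On $\{a\ne0\}$ the coordinates $(a,b_1,b_2,w)$ have Jacobian $1$, and
$\det z=a\det w$. Also
$\Gamma_m(\alpha/2)=\pi^{(m-1)/2}\,\Gamma(\alpha/2)\,\Gamma_{m-1}((\alpha-1)/2)$.
Hence, on this set,
\[
Z^{(m)}_\alpha=\frac{|a|^{\alpha-m}}{\pi^{(m-1)/2}\,\Gamma(\alpha/2)}\,
Z^{(m-1)}_{\alpha-1}(w),
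\]
first for large $\operatorname{Re}\alpha$, and then for all $\alpha$.
Since $d$ is odd, $\Gamma(-d/2)$ is finite, and (\ref{even}) yields
\be\label{schur}
Z=c\,|a|^{-d-m}\det(\partial_w)^{d+1}\delta(w)\qquad\text{on }\{a\ne0\}.
\ee
The distribution $Z$ is invariant under permutations of rows and of columns.
Thus it has order at most $\sigma$ on $\frM_{m,m}\setminus\{0\}$. This is
also true for $m=1$, when $Z$ is smooth away from $0$. On bounded sets $Z$
has order at most $J$, by (\ref{four}) and the inequality $J>md+m^2$.

Let $\Delta_\e=\{2^{-i}:i\ge0,\ 2^{-i}\ge\e\}$. Since $\sigma-md=m-1-d$,
\be\label{sum}
\sum_{r\in\Delta_\e}r^{-md}(r/\e)^{\sigma}
=\e^{-\sigma}\sum_{r\in\Delta_\e}r^{m-1-d}\asymp\omega(\e).
\ee

{\it The upper bound.} Let $\psi$ be as in the definition of $N(\e)$.
A dyadic partition of unity gives $\psi=\psi_0+\sum_{r\in\Delta_\e}\psi_r$,
where $\psi_0$ is supported in $\{\|z\|\le4\e\}$ and $\psi_r$ in
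$\{r\le\|z\|\le4r\}$, with
\[
\|\psi_0(\e\,\cdot)\|_{C^J}\le C,\qquad
\|\psi_r(r\,\cdot)\|_{C^\sigma}\le C(r/\e)^\sigma .
\]
By (\ref{hom}) and the bounds on the order of $Z$,
\[
|\langle Z,\psi_0\rangle|\le C\e^{-md}\le C\omega(\e),\qquad
|\langle Z,\psi_r\rangle|\le Cr^{-md}(r/\e)^\sigma .
\]
Now (\ref{sum}) gives $N(\e)\le C\omega(\e)$.

{\it The lower bound.} For $m=1$ it has already been proved. For $m\ge2$ and
$0<t\le1$, put $\Psi_t(z)=\chi(a,b_1,b_2)\,\beta(w/t)$. Here $\chi\ge0$ is a
nonzero bump function near $(1,0,0)$, and $\beta$ is a test function with
$(\det(\partial_w)^{d+1}\beta)(0)=1$. We take the supports so small that every
$\Psi_t$ is supported in $\{a>0,\ 3/4<\|z\|<5/4\}$. By (\ref{schur}),
$\langle Z,\Psi_t\rangle=c\,t^{-\sigma}$ with $c\ne0$ independent of $t$. Let
\[
\psi(z)=\sum_{r\in\Delta_\e}\Psi_{\e/r}(z/r).
\]
The summands have disjoint supports, so $\|\psi\|_{C^j}\le C\e^{-j}$ for
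$j\le J$. By (\ref{hom}), $\langle Z,\psi\rangle$ equals $c$ times the sum
(\ref{sum}).
\end{proof}

\subsection{Proof of Theorem \ref{A} for $k=m$}
Fix a nonzero test function $\chi\ge0$ on the cone of positive definite
$m\times m$ matrices. Given $\vp\in C^\infty(\gnm)$, put
$\Phi(x)=\vp(\{x\})\chi(x'x)$ for $x\in\frM_{n,m}$. For $u\in\vnm$ and
$z\in\frM_{m,m}$, let $\Phi_u(z)$ be the integral of $\Phi$ over the plane
$\{x:u'x=z\}$. As in \cite[Section 4]{R5}, formula (\ref{polar}) gives
\[
\frac{(M^\alpha\vp)(u)}{\Gamma_m(\alpha/2)}
=\frac{\langle Z^{(m)}_\alpha,\Phi_u\rangle}{h(\alpha)},
\]
where $h$ is entire, positive on $\bbr$, and independent of $u$ and $\vp$.
The test functions $\Phi_u$ depend continuously on $u$ and are supported in a
fixed ball. Hence the left-hand side continues along the real axis uniformly
in $u$. Its value at $\alpha=-d$ is the continuous function
$(K\vp)(u)=\langle Z,\Phi_u\rangle/h(-d)$, and (\ref{inv}) becomes
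\[
(f,\vp)=c\,(F_{m,m}f,\,K\vp).
\]
In particular, the symmetric operator $F_{m,m}$ is injective on
$L^\infty(\gnm)$, so its range is dense in $L^1(\gnm)$. Therefore
\be\label{kap}
\varkappa(\e)=|c|\,\sup_{\vp\in\B_\e}\|K\vp\|_\infty .
\ee

If $\vp\in\B_\e$, then $\|\Phi_u\|_{C^j}\le C\e^{-j}$ for $j\le J$. After a
fixed dilation, this gives $\varkappa(\e)\le CN(\e)$.

For the reverse bound, take the chart $\xi=\{x\}$ on $\gnm$ and the frame
$u_0$, where
\[
x=\begin{bmatrix}z\\ I_m\\ y\end{bmatrix},\quad z\in\frM_{m,m},\quad
y\in\frM_{d,m};\qquad u_0=\begin{bmatrix}I_m\\0\\0\end{bmatrix}.
\]
In this chart $d_*\xi=\rho(z,y)\,dz\,dy$ with $\rho$ smooth and positive,
and $|\det(u_0'v)|=|\det z|/|x|_m$ for $\{v\}=\xi$. Let $\psi$ be as in the
definition of $N(\e)$, and let $\chi_1$ be a fixed test function with
integral $1$. Put
\[
\vp=\psi(z)\,\chi_1(y)\,|x|_m^{-m-d}/\rho(z,y).
\]
Then $\vp\in C\B_\e$ and $(K\vp)(u_0)=\langle Z,\psi\rangle$. By (\ref{kap})
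and Lemma \ref{model}, $\varkappa(\e)\asymp N(\e)\asymp\omega(\e)$.\qed

\subsection{Proof of Theorem \ref{A} for $k>m$}
Put $s=\ell+m<n$. Let $R_0$ be the Radon transform from $G_{s,m}$ to
$G_{s,\ell}$, and let $\varkappa_0(\e)$ be its stability constant. The
previous subsection applies to $R_0$, with the same $m$, $d$, and $J$.
So it suffices to show that $\varkappa\asymp\varkappa_0$.

Let $f\in L^1(\gnm)$ and $\vp\in\B_\e$. For almost every $W\in G_{n,s}$, the
restriction of $f$ to $G_m(W)$ is integrable, and its Radon transform inside
$W$ is the restriction of $Rf$ to $G_\ell(W)$. The restrictions of $\vp$
satisfy (\ref{test}) up to a factor independent of $W$. Hence
\[
\Big|\int_{G_m(W)}f\vp\,d_*\xi\Big|
\le C\varkappa_0(\e)\int_{G_\ell(W)}|Rf|\,d_*\eta .
\]
Averaging over $W$, we obtain $\varkappa\le C\varkappa_0$.

Conversely, let $\pi:\bbr^n\to\bbr^s$ be the coordinate projection. By
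$O(s)$-invariance, if $j\le s$ and $b(|\pi|_\zeta)$ is nonnegative and
integrable on $G_{n,j}$, then
\be\label{push}
\int_{G_{n,j}}b(|\pi|_\zeta)\,h(\pi\zeta)\,d_*\zeta
=\int_{G_{n,j}}b(|\pi|_\zeta)\,d_*\zeta\ \int_{G_{s,j}}h .
\ee
By (\ref{fin}), we may take $b(t)=t^{-\ell}$ for $j=m$, and $b(t)=t^{-m}$ for
$j=\ell$. Let $f\in L^1(G_{s,m})$. Then $f_\pi\in L^1(\gnm)$, and by
(\ref{cov1}),
\[
\|Rf_\pi\|_1=C_1\|R_0f\|_1 .
\]
Fix a smooth function $\beta\ge0$ on $\bbr$ which vanishes near $0$ and is
positive at $1$. If $\vp_0$ satisfies (\ref{test}) on $G_{s,m}$, then
$\vp(\xi)=\beta(|\pi|_\xi)\,\vp_0(\pi\xi)$ belongs to $C\B_\e$. By
(\ref{push}), $(f_\pi,\vp)=C_2\,(f,\vp_0)$ with $C_2>0$. Thus
$|(f,\vp_0)|\le C\varkappa(\e)\|R_0f\|_1$, that is,
$\varkappa_0\le C\varkappa$.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $b_\e$ be a smooth probability density on $SO(n)$, supported in
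$\{\|\gamma-I_n\|\le\e\}$, whose derivatives of order $j\le J$ have $L^1$
norms at most $C\e^{-j}$. Put
$f_\e=\int b_\e(\gamma)\,f\circ\gamma\,d\gamma$. If $|\vp|\le1$, then
$(f_\e,\vp)=(f,\vp_\e)$, where
$\vp_\e=\int b_\e(\gamma)\,\vp\circ\gamma^{-1}d\gamma\in C\B_\e$.
Hence $\|f_\e\|_1\le C\omega(\e)\|Rf\|_1$. The norm $\|f-f_\e\|_1$ does not
exceed the supremum in the statement.
\end{proof}

\section{Subcritical Estimates via Entropy}

For a random vector $X$ with density $\rho$, let $H(X)=-\E\log\rho(X)$.
Conditional entropy is defined in the same way, using conditional densities.
When we condition on a subspace $\eta$, densities of vectors in $\eta$ refer
to the Lebesgue measure of $\eta$. We use the chain rule and the Gibbs
inequality
\[
H(X)\le-\E\log\rho_1(X),
\]
valid for every probability density $\rho_1$, together with its conditional
version. The passage from entropies to norms at the end of the next proof is
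a standard duality; cf. \cite{CC}. The use of (\ref{BP}) in problems of this
kind goes back to \cite{Bu,Ch1}.

\begin{lemma}\label{sub}
For every real $N>n$, the operator $R$ is bounded from $L^{N/\ell}(\gnm)$ to
$L^{N/m}(\gnl)$.
\end{lemma}

\begin{proof}
Write $N=\ell+k/(1-\delta)$ with $0<\delta<1$. Let $f$ and $g$ be strictly
positive continuous functions on $\gnm$ and $\gnl$, and let $B=(Rf,g)$.
Choose a random flag $\xi\subset\eta$ with the density $w=f(\xi)g(\eta)/B$
relative to the invariant probability measure on flags. Let $w_1(\xi)$ and
$w_2(\eta)$ be the marginal densities, and put
\[
D=\E\log w,\qquad D_1=\E\log w_1,\qquad D_2=\E\log w_2 .
\]
All constants below are independent of $f$ and $g$.

{\it Step 1. A random basis of $\xi$.} Given the flag, let $v$ be a uniformly
distributed orthonormal frame of $\xi$. Let $r$ be an independent symmetric
matrix, uniformly distributed in $\{I_m/2<r<I_m\}$. The columns
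$x_1,\dots,x_m$ of $x=vr^{1/2}$ lie in the unit ball, and
$2^{-m/2}\le|x|_m\le1$. By (\ref{polar}), used in $\bbr^n$ and in $\eta$,
\be\label{ent1}
H(x)=\mathrm{const}-D_1,\qquad H(x\,|\,\eta)=\mathrm{const}-(D-D_2).
\ee
Write $x_{<j}=(x_1,\dots,x_{j-1})$, and put
\[
a_j=H(x_j\,|\,x_{<j}),\qquad b_j=H(x_j\,|\,x_{<j},\eta).
\]
These numbers are finite, because the density of $x$ and its conditional
density given $\eta$ are bounded and have bounded support. By the chain rule,
\be\label{ent2}
\sum_{j=1}^m a_j=H(x),\qquad \sum_{j=1}^m b_j=H(x\,|\,\eta).
\ee

{\it Step 2. Completion to a basis of $\eta$.} Fix $j$. Given $(\eta,x)$,
choose $y_0,y_1,\dots,y_d$ independently, each according to the conditional
law of $x_j$ given $(x_{<j},\eta)$. Put
$z=[x,y_1,\dots,y_d]\in\frM_{n,\ell}$. Given $\eta$, this matrix has a density
on $\eta^\ell$. Hence $\{z\}=\eta$ almost surely, and
\be\label{ent3}
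H(z\,|\,\eta)=H(x\,|\,\eta)+d\,b_j .
\ee

Let $\theta_1,\dots,\theta_\ell$ be the orthonormal basis of $\eta$ obtained
from the columns of $z$ by the Gram--Schmidt process. Conditionally on
$(\eta,z)$, compare the law of $y_0$ with the probability density
proportional to $\prod_{i=1}^d|y\cdot\theta_{m+i}|^{\delta-1}$ on the cube
$\{y\in\eta:\max_i|y\cdot\theta_i|\le1\}$. The Gibbs inequality gives
\[
b_j\le C+(1-\delta)\sum_{i=1}^d\E\log|y_0\cdot\theta_{m+i}| .
\]
The number $|y_0\cdot\theta_{m+i}|$ is at most the distance from $y_0$ to the
span of $x,y_1,\dots,y_{i-1}$. This distance has the same law as the distance
from $y_i$ to that span. The product of the latter distances over
$i=1,\dots,d$ is $|z|_\ell/|x|_m$. Consequently,
\be\label{ent4}
0\ge\E\log|z|_\ell\ge\frac{b_j}{1-\delta}-C .
\ee

{\it Step 3. Two computations of $H(z)$.} By (\ref{BP}), the density of $z$ in
$\frM_{n,\ell}$ equals its conditional density on $\eta^\ell$, multiplied by
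$c^{-1}w_2(\eta)\,|z|_\ell^{-k}$. Thus $H(z)$ is finite, and
\[
H(z)=H(z\,|\,\eta)-D_2+k\,\E\log|z|_\ell+\mathrm{const}.
\]
On the other hand, $(x_{<j},y_i)$ has the same law as $(x_{<j},x_j)$, so the
Gibbs inequality gives
\[
H(z)\le H(x)+\sum_{i=1}^dH(y_i\,|\,x_{<j})=H(x)+d\,a_j .
\]
Together with (\ref{ent3}) and (\ref{ent4}), these relations yield
\[
H(x\,|\,\eta)+(N-m)\,b_j-D_2\le H(x)+d\,a_j+C .
\]
Sum over $j=1,\dots,m$. By (\ref{ent2}),
$NH(x\,|\,\eta)-mD_2\le\ell H(x)+C$. By (\ref{ent1}), this means that
\be\label{ent5}
\ell D_1+(N-m)D_2\le ND+C .
\ee

{\it Step 4. Return to norms.} Let $p=N/\ell$ and $q=N/m$. Comparing $w_1$
with $f^p/\|f\|_p^p$, and $w_2$ with $g^{q'}/\|g\|_{q'}^{q'}$, we get
\[
\E\log f\le D_1/p+\log\|f\|_p,\qquad \E\log g\le D_2/q'+\log\|g\|_{q'} .
\]
Since $\log B=\E\log f+\E\log g-D$, inequality (\ref{ent5}) gives
$B\le C\|f\|_p\|g\|_{q'}$. The lemma follows by approximation and the
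positivity of $R$.
\end{proof}

Let $Q$ be the closed quadrilateral with the vertices $(0,0)$,
$(\ell/n,m/n)$, $(1,1)$, $(0,1)$. It consists exactly of the points
$(1/p,1/q)$ of the unit square that satisfy (\ref{range}).

\begin{corollary}\label{exist}
If $n/\ell<p<q=n/m$, then $R:L^p\to L^q$ is bounded and attains its norm at a
nonnegative function.
\end{corollary}

\begin{proof}
The operator $R$ is bounded at $(0,0)$, $(1,1)$, and $(0,1)$. By Lemma
\ref{sub} and the Riesz--Thorin theorem, it is bounded at every interior
point of $Q$. Our point is interior and differs from $(1/2,1/2)$, so it lies
strictly between $(1/2,1/2)$ and another interior point. By Lemma \ref{comp},
$R$ is compact in $L^2$. Krasnosel'skii's theorem \cite{Kr} states that
compactness at one end of such a segment and boundedness at the other imply
compactness in between. A compact operator on a reflexive space attains its
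norm. Finally, $|Rf|\le R|f|$.
\end{proof}

\section{The Sharp Inequality. Extremal Functions}

In Sections 5.1--5.3 we fix
\[
p_0=n/\ell,\qquad q=n/m .
\]

\subsection{A differential identity}
For $f\in L^1(\gnm)$, consider the matrix-valued function
\[
(Tf)(\eta)=\int_{G_m(\eta)}f(\xi)\Big(P_\xi-\frac m\ell\,P_\eta\Big)\,d_*\xi,
\qquad\eta\in\gnl .
\]
For $m=k=1$, functions with $Tf=0$ (functions with isotropic sections) were
studied in \cite{MRS}. We need a quantitative statement in arbitrary rank.

\begin{lemma}\label{cod}
If $f\in L^1(\gnm)$ and $Tf\in L^q$, then
\[
\Big\|Rf-\int f\,d_*\xi\Big\|_q\le C\,\|Tf\|_q .
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis and $A_{ij}=e_ie_j'-e_je_i'$.
For a smooth function $h$ on any Grassmannian of $\bbr^n$, put
\[
(L_{ij}h)(\zeta)=\frac{d}{dt}\Big|_{t=0}h(e^{tA_{ij}}\zeta),\qquad
Lh=(L_{ij}h)_{i,j=1}^n .
\]
The matrix $Lh$ is skew-symmetric, and $a'(Lh)b$ is the derivative of $h$
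along $ab'-ba'$. This derivative vanishes at $\zeta$ if $a$ and $b$ both lie
in $\zeta$ or both lie in $\zeta^\perp$. Hence, with $P=P_\zeta$,
\be\label{LP}
Lh=(Lh)P+P(Lh).
\ee
For a matrix-valued function $S$, define
\[
(\mathcal DS)_{ij}=\sum_{s=1}^n(L_{is}S_{sj}-L_{js}S_{si}).
\]
From $L_{is}P=A_{is}P-PA_{is}$ we find
$\sum_sL_{is}P_{sj}=(\tr P)\,\delta_{ij}-nP_{ij}$, which is symmetric in
$i,j$. Therefore, by (\ref{LP}),
\be\label{DhP}
\mathcal D(hP)=(Lh)P-((Lh)P)'=Lh .
\ee

The operator $R$ commutes with each $L_{ij}$, and
$Tf=R(fP)-\frac m\ell(Rf)P$. Using (\ref{DhP}) on $\gnm$ and on $\gnl$, we
obtain
\be\label{DT}
\mathcal D(Tf)=R(Lf)-\frac m\ell\,L(Rf)=\frac d\ell\,L(Rf).
\ee
By density, (\ref{DT}) holds in the sense of distributions for every
$f\in L^1$.

The operator $\Lambda=\sum_{i,j}L_{ij}^2$ is a nonzero multiple of the
Laplace--Beltrami operator of the compact connected manifold $\gnl$.
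Given a smooth $\vp$, solve $\Lambda\psi=\vp-\int\vp$. Since $1<q'<\infty$,
elliptic regularity gives $\|\psi\|_{W^{2,q'}}\le C\|\vp\|_{q'}$.
By (\ref{DT}), $\Lambda Rf$ is obtained from $Tf$ by a differential operator
of order two with smooth coefficients. Hence
\[
\Big|\Big(Rf-\int f,\ \vp\Big)\Big|=|(Rf,\Lambda\psi)|
\le C\|Tf\|_q\,\|\vp\|_{q'},
\]
and the result follows by duality.
\end{proof}

\subsection{The second variation}
We call a probability measure $\mu$ on $\gnm$ {\it isotropic} if
$\int P_\xi\,d\mu=\frac mn I_n$. An equivalent condition is that
$\int\tr(SP_\xi)\,d\mu=0$ for all symmetric traceless matrices $S$.
Note that for symmetric $S$,
\be\label{der}
\frac{d}{dt}\Big|_{t=0}\log|e^{tS}|_\xi=\tr(SP_\xi).
\ee

\begin{lemma}\label{second}
Let $p_0\le p<q$. Suppose that $R:L^p\to L^q$ is bounded and attains its norm
at $f\ge0$, where $\|f\|_p=1$. If $d\mu=f^p\,d_*\xi$ is isotropic, then
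\be\label{key}
\big\|Rf-\|f\|_1\big\|_q\le C\,(p-p_0)^{\theta}\,\|Rf\|_q,\qquad
\theta=\min(1/2,1/q),
\ee
with $C$ independent of $p$ and $f$.
\end{lemma}

\begin{proof}
Let $d\nu=(Rf)^q\,d_*\eta/\|Rf\|_q^q$. Take a bounded real function $\phi$
with $\int\phi\,d\mu=0$. The function $\psi=R(f\phi)/Rf$ is defined
$\nu$-a.e. and is bounded. Comparing $f$ with $f(1+t\phi)$, we have, for small
$|t|$,
\[
\Big(\int(1+t\psi)^q\,d\nu\Big)^{1/q}\le\Big(\int(1+t\phi)^p\,d\mu\Big)^{1/p}.
\]
The terms of order $t$ give $\int\psi\,d\nu=0$. The terms of order $t^2$ then
give
\be\label{var}
(q-1)\int\psi^2\,d\nu\le(p-1)\int\phi^2\,d\mu .
\ee

By isotropy, we may take for $\phi$ any entry of $P_\xi-\frac mnI_n$.
Then $\psi$ is the corresponding entry of
\[
X(\eta)+\Big(\frac m\ell\,P_\eta-\frac mn\,I_n\Big),\qquad X=Tf/Rf .
\]
We have $X=P_\eta XP_\eta$ and $\tr X=0$. So $X$ is orthogonal to $P_\eta$ and
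to $I_n$ in the Hilbert--Schmidt product. Furthermore,
\[
\Big\|P_\xi-\frac mnI_n\Big\|^2=\frac{m^2}{n}\,(q-1),\qquad
\Big\|\frac m\ell P_\eta-\frac mnI_n\Big\|^2=\frac{m^2}{n}\,(p_0-1).
\]
Sum (\ref{var}) over all entries and divide by $q-1$. The result is
\[
\int\|X\|^2\,d\nu\le\frac{m^2}{n}\,(p-p_0).
\]
Since $\|X\|\le\sqrt m$, we get $\|X\|_{L^q(\nu)}\le C(p-p_0)^\theta$.
Finally, $Tf=0$ wherever $Rf=0$, so that
$\|Tf\|_q=\|X\|_{L^q(\nu)}\|Rf\|_q$. It remains to apply Lemma \ref{cod}.
\end{proof}

\subsection{Proof of Theorem \ref{Bthm}(i)}
{\it The inequality.} Let $p_0<p<q$, and let $A_p$ be the norm of
$R:L^p\to L^q$. By Corollary \ref{exist}, there is $f\ge0$ with $\|f\|_p=1$
and $\|Rf\|_q=A_p$. For $g\in SL(n,\bbr)$, Lemma \ref{cov} gives
$\|Rf_g\|_q=A_p$. Hence $\|f_g\|_p\ge1$. By (\ref{cov2}), this reads
\[
\int_{\gnm}f(\xi)^p\,|g^{-1}|_\xi^{\ell p-n}\,d_*\xi\ge1,
\]
with equality at $g=I_n$. Take $g=e^{-tS}$, with $S$ symmetric and traceless,
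and differentiate at $t=0$. Since $\ell p\ne n$, formula (\ref{der}) shows
that $f^p\,d_*\xi$ is isotropic. Now (\ref{key}) and $\|f\|_1\le1$ give
\[
A_p\le1+C(p-p_0)^\theta A_p .
\]
Since each $A_p$ is finite, it follows that
$\limsup_{p\downarrow p_0}A_p\le1$. For bounded $h$, we let $p\downarrow p_0$
in $\|Rh\|_q\le A_p\|h\|_p$ and obtain $\|Rh\|_q\le\|h\|_{p_0}$. Monotone
convergence gives (\ref{sharp}) in general.

{\it The equality cases.} Constants give equality. By Lemma \ref{cov}, so do
the functions
\be\label{ext}
c\,|g|_\xi^{-\ell}=c\,\det(v'g'gv)^{-\ell/2},\qquad \xi=\{v\},\quad
g\in SL(n,\bbr).
\ee
These are exactly the nonzero functions listed in the theorem.

Conversely, let $f\ge0$ and $\|Rf\|_q=\|f\|_{p_0}=1$. By (\ref{cov2}), the
image of $f^{p_0}d_*\xi$ under $g\in SL(n,\bbr)$ is $h^{p_0}d_*\xi$, where
$h=f_{g^{-1}}$. By Lemma \ref{iso}, we can choose $g$ so that this image is
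isotropic. The function $h$ is again extremal, and (\ref{key}) with $p=p_0$
gives $Rh=\|h\|_1$ a.e. Thus
\[
\|h\|_1=\|Rh\|_q=\|h\|_{p_0}.
\]
Since $p_0>1$, the function $h$ is constant. Hence $f=h_g$ has the form
(\ref{ext}).

Now let $f\ne0$ be a complex-valued extremal function. Then $|f|$ is
extremal, so it has the form (\ref{ext}), and $|Rf|=R|f|>0$ a.e. It follows
that $(f/|f|)(\xi)=(Rf/|Rf|)(\eta)$ for almost every flag $\xi\subset\eta$.
With the notation of Section 6.1, the function
$\gamma\mapsto(f/|f|)(\gamma\xi_0)$ in $L^\infty(SO(n))$ is then right
invariant under both $K_1$ and $K_2$. These subgroups generate $SO(n)$, so
$f/|f|$ is constant.\qed

\subsection{Proof of Theorem \ref{Bthm}(ii)}
The norm of $R$ is $1$ at the four vertices of $Q$. By the Riesz--Thorin
theorem and the equality $R1=1$, it is $1$ throughout $Q$.

Conversely, let $R:L^p\to L^q$ be bounded. Let $f$ be the indicator of a ball
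of small radius $\e$ centered at $\xi_0\in\gnm$. Then $Rf$ is supported in the
$C\e$-neighborhood of $\{\eta:\eta\supset\xi_0\}$, a submanifold of
codimension $mk$. By H\"older's inequality,
\[
\e^{m(n-m)}\asymp\|Rf\|_1\le C\e^{mk/q'}\|Rf\|_q\le C\e^{mk/q'+m(n-m)/p}.
\]
This gives the second condition in (\ref{range}). The first one follows by
the same argument for the adjoint operator $F_{k,m}:L^{q'}\to L^{p'}$.\qed

\begin{remark}\label{aff}
Let $0\le i<j<N$. Let $R_{i,j}$ be the transform that integrates a function
of affine $i$-planes in $\bbr^N$ over the $i$-planes lying in a given
$j$-plane, with the measures normalized as in \cite{R4}. By
\cite[Lemma 3.1, Corollary 3.2]{R4}, stereographic projection identifies
\[
R_{i,j}:L^{(N+1)/(j+1)}\to L^{(N+1)/(i+1)}
\]
isometrically with $\Omega R$, where $(n,m,\ell)=(N+1,i+1,j+1)$,
\[
\Omega=\big(\sigma_i^{\,j-N}\,\sigma_j^{\,N-i}\,\sigma_N^{\,i-j}\big)^{1/(N+1)},
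\]
and $\sigma_s$ is the area of the unit sphere $S^s$. Hence Theorem \ref{Bthm}
gives $\|R_{i,j}\|=\Omega$, as conjectured in \cite[Conjecture 2.4]{R4}.

In (\ref{ext}) we may take $g$ upper triangular, so that a multiple of $g$
acts on $\bbr^N+e_{N+1}$ as an invertible affine map $M$. The extremal
functions then become
\[
f(\zeta)=c\,\big[\,v_M(\zeta)^2\,(1+|M\zeta|^2)\,\big]^{-(j+1)/2}.
\]
Here $|M\zeta|$ is the distance from the origin to the plane $M\zeta$, and
$v_M(\zeta)$ is the factor by which $M$ multiplies $i$-dimensional volume in
$\zeta$. This factor equals $1$ for $i=0$. It is absent from the formula
proposed in \cite{R4}.
\end{remark}

\section{Appendix}

\subsection{Compactness}
Let $\xi_0$ and $\eta_0$ be spanned by the first $m$ and the first $\ell$
coordinate vectors. Consider the subgroups $K_1=SO(\xi_0^\perp)$ and
$K_2=SO(\eta_0)$ of $SO(n)$. Since $\ell>m$, the rotations of each plane
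$\operatorname{span}(e_i,e_{i+1})$ belong to one of them. Every element of
$SO(n)$ is a product of a bounded number of such rotations. Hence, for some
integer $s$, the multiplication map
\[
\Pi:(K_1\times K_2)^s\to SO(n)
\]
is onto.

\begin{lemma}\label{comp}
The operator $R:L^2(\gnm)\to L^2(\gnl)$ is compact.
\end{lemma}

\begin{proof}
For $\gamma\in SO(n)$,
\[
(R^*Rf)(\gamma\xi_0)=\int_{K_1}\int_{K_2}f(\gamma ab\,\xi_0)\,db\,da .
\]
Thus $(R^*R)^s$ averages right translates against the image of the Haar
measure under $\Pi$. By Sard's theorem, $\Pi$ is a submersion at some point.
Being real-analytic on a connected manifold, it is a submersion almost
everywhere. So the image measure has a density in $L^1(SO(n))$. Convolution
with an integrable function on a compact group is compact in $L^2$. Hence
$(R^*R)^s$ is compact. By the spectral theorem, so are $R^*R$ and $R$.
\end{proof}

\subsection{Isotropic position}
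Statements of the following kind are standard. We include a proof, since the
density of our measure is only integrable.

\begin{lemma}\label{iso}
For every absolutely continuous probability measure $\mu$ on $\gnm$, there is
$g\in SL(n,\bbr)$ such that the image of $\mu$ under $g$ is isotropic.
\end{lemma}

\begin{proof}
Consider the continuous function $\Psi(g)=\int\log|g|_\xi\,d\mu(\xi)$ on
$SL(n,\bbr)$. Suppose that it has a minimum at $g$. Differentiating
$\Psi(e^{tS}g)$ and using (\ref{der}), we get
$\int\tr(SP_{g\xi})\,d\mu=0$ for all symmetric traceless $S$, as required.
So it suffices to show that $\Psi(g)\to\infty$ as $\|g\|\to\infty$.

Let $e^{t_1}\ge\dots\ge e^{t_n}$ be the singular values of $g$, so that
$\sum t_i=0$. The partial sums of the $t_i$ form a concave sequence.
Therefore,
\[
t_1+\dots+t_m\ge\beta t_1,\quad \beta=\frac{n-m}{n-1};\qquad
t_n\ge-(n-1)\,t_1 .
\]
Let $u\in\vnm$ consist of eigenvectors of $g'g$ for its $m$ largest
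eigenvalues. For $\xi=\{v\}$ we then have two bounds:
\[
\log|g|_\xi\ge\beta t_1+\log|\det(u'v)|,\qquad
\log|g|_\xi\ge-m(n-1)\,t_1 .
\]
The invariant measure of the set $\{\xi:|\det(u'v)|<\delta\}$ is independent
of $u$ and tends to $0$ with $\delta$. Hence, given $\tau>0$, there is
$\delta\in(0,1)$ such that this set has $\mu$-measure at most $\tau$ for
every $u$. Using the second bound on this set and the first one outside it,
we obtain
\[
\Psi(g)\ge\big[(1-\tau)\beta-\tau m(n-1)\big]\,t_1+\log\delta .
\]
For small $\tau$ the coefficient of $t_1$ is positive.
\end{proof}

\end{document}
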